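\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\rmd}{{\rm d}}
\newcommand{\ed}{\mathbf{d}}
\newcommand{\Lie}{\pounds}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FW}{\mathcal{F}^W}

\title[Kelvin Characterization of Stochastic Fluids]{A Short Proof of the Kelvin Characterization of Stochastic Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drivas and Holm (2018) showed that a smooth velocity field solves the stochastic Euler--Poincar\'e equations exactly when its circulation is conserved around loops carried by the associated noisy flow. We give a short proof in which both implications come from one identity, the ordinary It\^o formula for the pull-back of a fixed differential form. Integration over a loop leads to Kelvin's theorem, and integration over the domain leads to the equations. The proof uses no It\^o--Wentzell formula, no pressure and no volume preservation, and it does not assume in advance that the velocity is a semimartingale. With one energy estimate, the same identity gives the companion theorem for the stochastic Navier-Stokes--Poincar\'e equations.
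\end{abstract}

\maketitle

\section{Introduction}

Kelvin's circulation theorem dates from 1869 \cite{Kelvin}. Let $\Omega=\mathbb{T}^d$ or $\mathbb{R}^d$, $d\geq2$, and let $u_t$ be a smooth solenoidal velocity on $\Omega$ with Lagrangian flow $X_t$. If $u_t$ solves the Euler equations, then its circulation around the moving loop $X_t(\Gamma)$ does not change in time. The converse is also true, and both statements follow from the chain rule. Identify vector fields with 1-forms by the Euclidean metric, and let $\Lie_v$ be the Lie derivative of differential forms. On 1-forms,
\[
\Lie_v a=v\cdot\nabla a+(\nabla v)^T\cdot a .
\]
The Euler equations say that $\partial_tu_t+\Lie_{u_t}u_t$ is a gradient. Kelvin's theorem says that $X_t^*u_t-u_0$ is a gradient. These are equivalent because $\partial_t(X_t^*u_t)=X_t^*(\partial_tu_t+\Lie_{u_t}u_t)$.

When the velocity and the flow are driven by the same noise, the chain rule needs a substitute. This note shows that the finite-dimensional It\^o formula is enough.

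\subsubsection*{Stochastic Euler--Poincar\'e equations.}
Let $\{W^{(k)}\}_{k\in\mathbb{N}}$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Let $\{\xi^{(k)}\}_{k\in\mathbb{N}}$ be deterministic solenoidal fields, and abbreviate $\Lie_k:=\Lie_{\xi^{(k)}}$. In Holm's model \cite{H15}, particles follow
\begin{equation}\label{flow}
\rmd X_t=u_t(X_t)\,\rmd t+\sum_k\xi^{(k)}(X_t)\circ\rmd W_t^{(k)},\qquad X_0(x)=x,
\end{equation}
and the velocity obeys the It\^o equation
\begin{equation}\label{spde}
\rmd u_t+\mathbb{P}f_t\,\rmd t+\sum_k\mathbb{P}\sigma_t^{(k)}\,\rmd W_t^{(k)}=0,
\end{equation}
where $\mathbb{P}$ is the Leray projection and
\begin{equation}\label{coef}
f_t=\Lie_{u_t}u_t-\frac12\sum_k\Lie_k^2u_t,\qquad \sigma_t^{(k)}=\Lie_ku_t .
\end{equation}
Drivas and Holm \cite{DH}, who write $\Lie_v^T$ for our $\Lie_v$, proved that pathwise conservation of circulation characterizes these equations.

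Their proof applies the It\^o--Wentzell formula to $u_t(X_t)$ and identifies the double Lie derivative by expanding in coordinates. For the converse they take $u_t$ to be an It\^o process, and use quadratic variations and a formula for $\det\nabla X_t$. Londo\~no and Olivera \cite{LO} carry out the direct implication in Stratonovich calculus, for $C^{3,\alpha}$ semimartingales on the torus. Kelvin's theorem is also an immediate corollary of the Kunita--It\^o--Wentzell formula for forms \cite{BHLT,BT}, or of its rough path analogue for $C^\infty$ data \cite{CHLN}; the work then lies in proving that formula. Flandoli and Luo \cite{FL} derive the equations from the Weber formula, using volume preservation and Kunita's formula for vector fields.

\section{Main Results}

A \emph{test field} is a solenoidal $\varphi\in C_0^\infty(\Omega;\mathbb{R}^d)$. As in \cite{DH}, equation \eqref{spde} means that for each test field, almost surely for all $t\in[0,T]$,
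\begin{equation}\label{weak}
\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle-\int_0^t\langle f_s,\varphi\rangle\,\rmd s-\sum_k\int_0^t\langle\sigma_s^{(k)},\varphi\rangle\,\rmd W_s^{(k)},
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. We assume throughout that $\sum_k\|\xi^{(k)}\|_{C^4}^2<\infty$. We call $u$ \emph{smooth} if it is adapted and has paths in $C([0,T];C^{2,\alpha}(\Omega))$ for some $\alpha\in(0,1)$. These hypotheses include those of \cite[Remarks 2 and 3]{DH} for every $n\geq1$. No decay is required on $\mathbb{R}^d$.

\begin{thm}[Kelvin Characterization, Inviscid Case; {\cite[Theorem 1]{DH}}]\label{thmE}
Let $u$ be smooth and solenoidal, with flow \eqref{flow}. Then $u$ solves \eqref{spde}, \eqref{coef} if and only if, for each rectifiable loop $\Gamma\subset\Omega$ and each $t\in[0,T]$,
\begin{equation}\label{kelvin}
\oint_{X_t(\Gamma)}u_t\cdot\rmd\ell=\oint_\Gamma u_0\cdot\rmd\ell\qquad a.s.
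\end{equation}
In that case a single null set serves for all $\Gamma$ and $t$.
\end{thm}

\begin{rem}[Standard Tools]\label{remTools}
Besides It\^o's formula and Kolmogorov's continuity criterion, the proof relies on two general facts.

(F) \emph{Regularity of the flow} \cite[\S4.6]{K90}. Under the above hypotheses, \eqref{flow} generates a flow of $C^2$ diffeomorphisms. The maps $X_t$ and $A_t:=X_t^{-1}$ and their first two derivatives are continuous in $(t,x)$, and the It\^o form of \eqref{flow} may be differentiated in $x$.

(S) \emph{Stochastic Fubini theorem} \cite{Kr11}. Let $g_t^{(k)}(y)$ be progressively measurable, jointly with the parameter $y$. If $\int(\int_0^T\sum_k|g_t^{(k)}(y)|^2\rmd t)^{1/2}\rmd y<\infty$ a.s., then $\int\rmd y$ commutes with $\sum_k\int\rmd W^{(k)}$. The condition holds each time we integrate an It\^o equation over a loop or over $\Omega$ in the proof of Theorem \ref{thmE}. Indeed, $g^{(k)}$ will vanish outside a random bounded set of parameters and be at most $C\|\xi^{(k)}\|_{C^1}$, with a finite random $C$.
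\end{rem}

\begin{rem}[Strength of the Converse]
We do not assume that $u$ is a semimartingale; this follows from \eqref{kelvin}. If $u$ is already known to satisfy \eqref{weak} with other coefficients, then uniqueness of the semimartingale decomposition shows that they act on test fields as \eqref{coef} does. This recovers the identification of the coefficients in \cite{DH}, up to the gradients that \eqref{spde} does not see.
\end{rem}

Both implications rest on the following formula of Kunita \cite{K81}, which we prove below. The form in it is neither random nor time dependent.

\begin{prop}[Transport of a Fixed Form]\label{prop}
Let $\beta$ be a deterministic $C^2$ differential form of any degree. Then, at each point of $\Omega$,
\begin{equation}\label{ito}
\rmd(X_t^*\beta)=X_t^*(G_t\beta)\,\rmd t+\sum_kX_t^*(\Lie_k\beta)\,\rmd W_t^{(k)},\qquad G_t:=\Lie_{u_t}+\frac12\sum_k\Lie_k^2 .
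\end{equation}
\end{prop}

\subsubsection*{Stochastic Navier-Stokes--Poincar\'e equations.}
Drivas and Holm also prove a viscous theorem, modeled on that of Constantin and Iyer \cite{CI}. Fix $\nu\geq0$, solenoidal fields $\eta^{(k)}$ with $\sum_k\|\eta^{(k)}\|^2_{C^4}<\infty$, and independent Brownian motions $B^{(k)}$ that are independent of the $W^{(k)}$. Let $\FW_t$ be the completed filtration generated by the $W^{(k)}$.

\begin{thm}[Kelvin Characterization, Viscous Case; {\cite[Theorem 2]{DH}}]\label{thmNS}
Let $u$ be smooth, solenoidal and adapted to $\FW_t$. Let $X_t$ solve \eqref{flow} with the additional term $\sqrt{2\nu}\sum_k\eta^{(k)}(X_t)\circ\rmd B_t^{(k)}$, and put $A_t=X_t^{-1}$. Then $u$ solves \eqref{spde} with
\begin{equation}\label{coefNS}
f_t=\Lie_{u_t}u_t-\frac12\sum_k\Lie_k^2u_t-\nu\sum_k\Lie_{\eta^{(k)}}^2u_t,\qquad\sigma_t^{(k)}=\Lie_ku_t
\end{equation}
if and only if, for each rectifiable loop $\Gamma\subset\Omega$ and each $t\in[0,T]$,
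\begin{equation}\label{kelvinNS}
\oint_\Gamma u_t\cdot\rmd\ell=\E\Big[\oint_{A_t(\Gamma)}u_0\cdot\rmd\ell\ \Big|\ \FW_t\Big]\qquad a.s.
\end{equation}
\end{thm}

Since no moments of $u$ are assumed, the conditional expectation is taken on each of the $\FW_t$-measurable events $\{\sup_{s\leq t}\|u_s\|_{C^{2,\alpha}}\leq R\}$. The proof shows that the circulation is integrable there.

\section{Proofs}

We write $\ed$ for the exterior derivative, and $a^\ep=\rho_\ep*a$ for a standard mollification. A continuous 1-form $a$ is \emph{exact} if $a=\ed q$ with $q\in C^1(\Omega)$. We recall that
\begin{equation}\label{exact}
a\text{ is exact}\iff\oint_\Gamma a=0\text{ for all loops }\Gamma\iff\langle a,\varphi\rangle=0\text{ for all test fields }\varphi .
\end{equation}
The first equivalence comes from integrating along paths. Exact forms annihilate test fields, by parts. Finally, $\oint_\Gamma a^\ep=\langle a,\varphi\rangle$ for the test field $\varphi(y)=\oint_\Gamma\rho_\ep(x-y)\,\rmd x$, so the third condition implies the second. Polygons with rational vertices and $\ep=1/n$ suffice here. Thus, for a random form continuous in $(t,x)$, null sets in \eqref{exact} can be chosen independently of $t$, $\Gamma$ and $\varphi$.

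\begin{proof}[Proof of Proposition \ref{prop}]
Lift each vector field $v$ and each form $\beta$ to $\Omega\times\mathbb{R}^{d\times d}$ by
\[
\hat v(x,J):=\big(v(x),Dv(x)J\big),\qquad\hat\beta(x,J):=\beta_x(J\,\cdot\,,\dots,J\,\cdot\,).
\]
We regard $\hat v$ as a first order differential operator and $\hat\beta$ as a vector-valued function. If $\psi_s$ is the flow of $v$, then $(x,J)\mapsto(\psi_s(x),D\psi_s(x)J)$ is the flow of $\hat v$. Composing $\hat\beta$ with it gives the lift of $\psi_s^*\beta$, so differentiation at $s=0$ yields
\begin{equation}\label{lift}
\hat v\hat\beta=\widehat{\Lie_v\beta}.
\end{equation}
The It\^o correction $\hat\xi\cdot\nabla\hat\xi$ is the lift of $\xi\cdot\nabla\xi$. Hence, by (F), the process $Z_t=(X_t(x),DX_t(x))$ solves \eqref{flow} with every field replaced by its lift. It\^o's formula reads
\[
\rmd\hat\beta(Z_t)=\Big(\hat u_t+\frac12\sum_k(\hat\xi^{(k)})^2\Big)\hat\beta(Z_t)\,\rmd t+\sum_k\hat\xi^{(k)}\hat\beta(Z_t)\,\rmd W_t^{(k)}.
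\]
Since $\hat\beta(Z_t)=(X_t^*\beta)(x)$, this is \eqref{ito}, by \eqref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]$\,$

\noindent\textbf{Direction 1: The equation implies Kelvin's theorem.}
Omit the projection in \eqref{spde} and set
\[
m_t(y):=u_0(y)-\int_0^tf_s(y)\,\rmd s-\sum_k\int_0^t\sigma_s^{(k)}(y)\,\rmd W_s^{(k)}.
\]
As $(\sigma^{(k)})_k$ is Lipschitz in $y$ with values in $\ell^2$, Kolmogorov's criterion gives a version continuous in $(t,y)$. By \eqref{weak} and \eqref{exact}, $m_t-u_t$ is exact.

Fix a loop $\Gamma$ and put $\Gamma_t(a):=\oint_{X_t(\Gamma)}a=\oint_\Gamma X_t^*a$. For a fixed smooth 1-form $a$, integrating \eqref{ito} along $\Gamma$ gives
\begin{equation}\label{loop}
\rmd\Gamma_t(a)=\Gamma_t(G_ta)\,\rmd t+\sum_k\Gamma_t(\Lie_ka)\,\rmd W_t^{(k)}.
\end{equation}
A mollified 1-form is a superposition of the fixed forms $\delta_{i,y}:=\rho_\ep(\cdot-y)\,\ed x^i$. In particular,
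\[
\Gamma_t(m_t^\ep)=\sum_i\int_\Omega m_{t,i}(y)\,\Gamma_t(\delta_{i,y})\,\rmd y .
\]
The integrand is a product of two real It\^o processes, the second governed by \eqref{loop}. Apply the product rule and integrate in $y$:
\begin{equation}\label{product}
\rmd\Gamma_t(m_t^\ep)=\Gamma_t\Big(G_tm_t^\ep-f_t^\ep-\sum_k\Lie_k(\sigma_t^{(k)})^\ep\Big)\rmd t+\sum_k\Gamma_t\Big(\Lie_km_t^\ep-(\sigma_t^{(k)})^\ep\Big)\rmd W_t^{(k)}.
\end{equation}
The last part of the drift is the covariation of the two factors. Now $m_t^\ep-u_t^\ep$ is exact, and $\Lie_v\ed q=\ed(v\cdot\nabla q)$. So we may replace $m_t^\ep$ by $u_t^\ep$ throughout \eqref{product}.

Let $\ep\to0$. Since $u_t\in C^2$, the forms on the right converge locally uniformly to
\[
G_tu_t-f_t-\sum_k\Lie_k\sigma_t^{(k)}\qquad\text{and}\qquad\Lie_ku_t-\sigma_t^{(k)},
\]
and both vanish by \eqref{coef}. The lengths of the loops $X_t(\Gamma)$ are bounded on $[0,T]$. Hence the integrands in \eqref{product} are bounded by $C$ and $C\|\xi^{(k)}\|_{C^1}$, with a finite random $C$ independent of $t$, $k$ and $\ep$. By dominated convergence, the integrals tend to zero in probability. Therefore $\Gamma_t(u_t)=\Gamma_0(u_0)$, which is \eqref{kelvin}.
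\medskip

\noindent\textbf{Direction 2: Kelvin's theorem implies the equation.}
By \eqref{kelvin} and \eqref{exact}, almost surely $X_t^*u_t-u_0$ is exact for all $t$. This proves the assertion about null sets. It also shows that $u_t-w_t$ is exact, where $w_t:=A_t^*u_0$ is the Weber field.

A test field $\varphi$ corresponds to the closed, compactly supported $(d-1)$-form $\beta=\iota_\varphi{\rm vol}$, and
\[
\langle a,\varphi\rangle=(a,\beta):=\int_\Omega a\wedge\beta .
\]
Since $X_t$ preserves orientation, $(u_0,X_t^*\gamma)=(w_t,\gamma)$ for every compactly supported $(d-1)$-form $\gamma$. Pairing \eqref{ito} with $u_0$ therefore gives
\begin{equation}\label{weber}
\rmd(w_t,\beta)=(w_t,G_t\beta)\,\rmd t+\sum_k(w_t,\Lie_k\beta)\,\rmd W_t^{(k)}.
\end{equation}
The forms $\beta$, $G_t\beta$ and $\Lie_k\beta$ are closed, because $\ed$ commutes with Lie derivatives. So they annihilate exact forms, and we may replace $w_t$ by $u_t$ in \eqref{weber}. Finally, $(a,\Lie_v\beta)=-(\Lie_va,\beta)$, because $\int_\Omega\Lie_v(a\wedge\beta)=0$. Moving the Lie derivatives onto $u_t$ gives \eqref{weak} with the coefficients \eqref{coef}.
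\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNS}]
Fix $R>\|u_0\|_{C^{2,\alpha}}$. Let $\tau$ be the first time that $\|u_t\|_{C^{2,\alpha}}$ reaches $R$, or $T$ if it never does. This is an $\FW_t$ stopping time, and a.s. $\tau=T$ for large $R$. It suffices to argue on $[0,\tau]$. We freeze the drift of the flow after $\tau$, so that it is bounded in $C^{2,\alpha}$.

Let $\chi(y)=(1+|y|^2)^{-d}$ on $\mathbb{R}^d$, and $\chi=1$ on $\mathbb{T}^d$. For every $p\in[1,\infty)$, the field $w_t=A_t^*u_0$ satisfies
\begin{equation}\label{moments}
\sup_{t\leq T}\E\int_\Omega\chi\,\big(|w_t|+|\nabla w_t|+|\nabla\ed w_t|\big)^p\,\rmd y<\infty .
\end{equation}
To see this, note that $\ed w_t=A_t^*\ed u_0$ and substitute $y=X_t(x)$. The integrand becomes at most $\chi(x)$ times a polynomial in $|X_t(x)-x|$, $|DX_t|$, $|(DX_t)^{-1}|$ and $|D^2X_t|$. These quantities have moments of all orders, uniformly in $(t,x)$. This follows from the Burkholder and Gr\"onwall inequalities, since \eqref{flow} has bounded coefficients and the last three solve linear equations with bounded coefficients (for $D^2X_t$, with a source quadratic in $DX_t$).

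By \eqref{moments} and Morrey's inequality, $\E\sup_K|w_t|<\infty$ for compact $K$. Thus $\bar w_t:=\E[w_t\,|\,\FW_t]$ is continuous in space, obeys \eqref{moments}, and has circulations equal to the right side of \eqref{kelvinNS}. We fix a progressively measurable version. By \eqref{exact}, property \eqref{kelvinNS} says that, for each $t$, the form $e_t:=u_t-\bar w_t$ is a.s. exact.

The derivation of \eqref{weber} used only Proposition \ref{prop}, so it applies to the present flow. The operator $G_t$ gains the term $\nu\sum_k\Lie_{\eta^{(k)}}^2$, and integrals against the $B^{(k)}$ appear. All integrands are square integrable by \eqref{moments}. Conditioning on $\FW_t$ removes the $B$-integrals and replaces each remaining integrand by its conditional expectation given $\FW_s$, as one checks on simple integrands. Hence $a=\bar w$ solves the linear equation
\begin{equation}\label{linear}
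(a_t,\beta)=(a_0,\beta)+\int_0^t(a_s,G_s\beta)\,\rmd s+\sum_k\int_0^t(a_s,\Lie_k\beta)\,\rmd W_s^{(k)}
\end{equation}
for each smooth, closed, compactly supported $\beta$ and each $t$, a.s. As before, \eqref{linear} with $a=u$ is the same as \eqref{weak} with the coefficients \eqref{coefNS}.
\medskip

\noindent\textbf{Direction 1: Kelvin's theorem implies the equation.}
If $e_t$ is exact, we may replace $\bar w$ by $u$ in \eqref{linear}.
\medskip

\noindent\textbf{Direction 2: The equation implies Kelvin's theorem.}
Now $e$ solves \eqref{linear} on $[0,\tau]$ with $e_0=0$. By \eqref{moments}, the weighted vorticity $z:=\chi\,\ed e$ satisfies $\E\int_0^\tau\|z_t\|_{H^1}^2\rmd t<\infty$. Taking $\beta=\ed\psi$ in \eqref{linear} shows that, in $H^{-1}$,
\[
\rmd z=\Big(-\Lambda_{u_t}+\frac12\sum_k\Lambda_{\xi^{(k)}}^2+\nu\sum_k\Lambda_{\eta^{(k)}}^2\Big)z\,\rmd t-\sum_k\Lambda_{\xi^{(k)}}z\,\rmd W_t^{(k)},\qquad\Lambda_v:=\chi\Lie_v\chi^{-1}.
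\]
The following estimates control this equation.

\begin{lemma}\label{lemEnergy}
For a vector field $v\in C^2$ and a 2-form $z\in H^1$, with $\|\cdot\|$ the $L^2$ norm,
\[
|\langle\Lambda_vz,z\rangle|\leq C\|v\|_{C^2}\|z\|^2,\qquad\langle\Lambda_v^2z,z\rangle+\|\Lambda_vz\|^2\leq C\|v\|_{C^2}^2\|z\|^2 .
\]
\end{lemma}

\begin{proof}
In components, $\Lambda_v=v\cdot\nabla+M$ for a matrix field with $\|M\|_{C^1}\leq C\|v\|_{C^2}$. So $S:=\Lambda_v+\Lambda_v^*$ is multiplication by a symmetric matrix field with the same bound. The two expressions equal $\frac12|\langle Sz,z\rangle|$ and $\langle\Lambda_vz,Sz\rangle$. The only term containing a derivative of $z$ is
\[
\langle v\cdot\nabla z,Sz\rangle=-\tfrac12\big\langle z,\partial_j(v^jS)z\big\rangle .\qedhere
\]
\end{proof}

We use It\^o's formula for the square of the norm \cite{KR}. It states the following. Suppose that, up to a stopping time, $z$ is square integrable in $H^1$ and $\rmd z=F\,\rmd t+\sum_kH_k\,\rmd W^{(k)}$, with $F$ square integrable in $H^{-1}$ and $(H_k)_k$ in $\ell^2(L^2)$. Then $z$ agrees a.e. with a continuous $L^2$-valued process, and $\|z\|^2$ has drift $2\langle F,z\rangle+\sum_k\|H_k\|^2$.

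By Lemma \ref{lemEnergy}, this drift is at most $C_R\|z\|^2$ in our case. Localization and Gr\"onwall's inequality give $z=0$, so $e_s$ is closed for almost every time and sample. By Cartan's formula, $\Lie_v\beta=\ed\,\iota_v\beta$ for closed $\beta$. Thus $e_s$ annihilates $G_s\beta$ and $\Lie_k\beta$, and \eqref{linear} reduces to $(e_t,\beta)=0$. By \eqref{exact}, $e_t$ is exact.
\end{proof}

\section{Discussion}

The proof of Theorem \ref{thmE} is short because the geometry is dealt with before the velocity enters. For a fixed form, \eqref{lift} is the definition of the Lie derivative, and It\^o's formula produces the double Lie derivative with no expansion. The correlation between velocity and flow then appears as the covariation of two real processes. Because we work with $m_t$, the pressure never has to be constructed or differentiated. Because test fields are treated as closed $(d-1)$-forms, the converse needs no separate formula for vector fields and no Jacobian. Indeed, incompressibility of $u$ and of the $\xi^{(k)}$ is not used. The table compares the ingredients.

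\begin{center}
\small
\begin{tabular}{|p{2.3cm}|p{3.9cm}|p{4.1cm}|p{3.6cm}|}
\hline
 & Drivas--Holm \cite{DH} & Londo\~no--Olivera \cite{LO}, Flandoli--Luo \cite{FL} & This note\\
\hline
Equation $\Rightarrow$ Kelvin & It\^o--Wentzell formula, coordinate expansion & It\^o--Wentzell formula, coordinate expansion, $u\in C^{3,\alpha}$ & Formula \eqref{ito}, product rule\\
\hline
Kelvin $\Rightarrow$ equation & Quadratic variation, Jacobian formula, $u$ an It\^o process & Kunita's formula for vector fields, volume preservation & Formula \eqref{ito}\\
\hline
\end{tabular}
\end{center}
\medskip

The individual devices have precedents. Proposition \ref{prop} is due to Kunita \cite{K81}, and viewing a form as a function of the derivative flow is classical \cite{E88}. Its integrated version \eqref{loop} is a case of the stochastic transport theorem \cite{CS}. Mollification followed by the product rule is Krylov's route to the It\^o--Wentzell formula \cite{Kr11}, and it was applied to forms in \cite{BHLT}. Direction 2 of Theorem \ref{thmE} is the duality argument of \cite{FL}, transferred from vector fields to forms. The contribution here is to arrange these devices so that the coordinate calculations disappear and one identity serves for both implications.

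For Theorem \ref{thmNS} we have kept the plan of \cite{CI,DH}, which compares $u$ with the averaged Weber field through a linear equation. The cancellation in Lemma \ref{lemEnergy} is of the kind used in \cite{CFH}. What is saved is the derivation of evolution equations for $A_t$, $\nabla A_t$ and $w_t$ in \cite[Lemmas 2 and 3]{DH}, all of which are replaced by \eqref{weber}.

\end{document}
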